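\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hh}{\tfrac{1}{2}}
\newcommand{\om}{\omega}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title{Inverting quasi-Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alekseev, Kosmann-Schwarzbach and
Meinrenken which identifies non-degenerate Hamiltonian quasi-Poisson
manifolds with quasi-Hamiltonian spaces. When a symmetric term is added to
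each of them, the bivector field and the 2-form become inverse tensors, and
the theorem follows by differentiating this relation along Hamiltonian vector
fields. The proof uses only linear algebra and Lie derivatives. It applies to
every Lie group with an invariant non-degenerate symmetric bilinear form on
its Lie algebra.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the main theorem of \cite{AKM}, which compares two
theories of moment maps $\Phi:M\to G$ with values in a Lie group. In the
first, $M$ carries a bivector field $P$ whose Schouten square is prescribed by
the action of $G$. In the second, due to Alekseev, Malkin and Meinrenken
\cite{AMM}, it carries a 2-form $\om$ whose differential is prescribed by
$\Phi$. According to \cite[Theorem 10.3]{AKM}, the two structures determine
one another, provided that $P$ satisfies a weak non-degeneracy condition.

For the trivial group, this is the correspondence between non-degenerate
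Poisson structures and symplectic forms, and there is a well-known quick
proof. The Hamiltonian vector fields preserve $P$ exactly when $[P,P]=0$, they
preserve $\om$ exactly when $\dd\om=0$, and a vector field preserves a tensor
exactly when it preserves its inverse. For a general group, neither $P$ nor
$\om$ need be invertible. We show that the same argument nevertheless works
for the tensors
$$
\sigma=P+\hh\,(\text{Casimir tensor})_M,\qquad
\beta=\om+\hh\,\Phi^*(\text{bi-invariant metric}).
$$
The non-degeneracy conditions of the two theories say that $\sigma$ and
$\beta$ are invertible, and the relation between $P$ and $\om$ says that they
are inverse to each other. The Lie derivative of each of them along a
Hamiltonian vector field contains one term more than in the classical case,
and these two terms cancel. As a by-product, we recover the foliation theorem
\cite[Theorem 9.2]{AKM}.

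The original proof treats compact groups. It reduces the problem to the
symplectic case by means of a cross-section theorem and an exponentiation
construction in each theory, and it requires solutions of the classical
dynamical Yang--Baxter equation and of a generalization of that equation.
Bursztyn and Crainic \cite{BC} found a proof by Dirac geometry which does not
need compactness. Their approach was streamlined by Alekseev, Bursztyn and
Meinrenken \cite[Theorem 5.22]{ABM} and by Bursztyn, Iglesias Ponte and
\v{S}evera \cite{BIS}; see also \cite{BCS,Hu}. In these proofs one sets up
Courant brackets and the Cartan--Dirac structure on $G$, and then translates
each of the two theories into a statement about Dirac morphisms. This has the
merit of describing degenerate quasi-Poisson manifolds as well. For the
equivalence theorem, we replace these constructions by the inversion of a
matrix and two calculations of a few lines each.

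The closest earlier work is that of Li-Bland and \v{S}evera \cite{LS}. They
introduced $\sigma$ as the anchor of a Lie algebroid structure on $T^*M$, and
our Lemma \ref{lem:sigma} is contained in their Theorems 2 and 3. When $P$ is
already known to be quasi-Poisson, our Lemma \ref{lem:Lsigma} amounts to the
fact that their anchor preserves brackets, and the resulting description of
the foliation is also theirs. They remark that their Lie algebroid is
isomorphic to the Dirac structure of \cite{BC}, and the formula
$\sigma^{-1}=\beta$ may be regarded as implicit in that remark. The tensor
$\sigma$ and its inverse pairing are studied further by \v{S}evera \cite{Se}.
The last assertion of Lemma \ref{lem:beta} is a variant of the known
reformulation $\ker\om\cap\ker T\Phi=0$ of the kernel axiom, see
\cite{BCWZ,Xu} and \cite[Section 3.2]{MT}. What we add is the use of $\beta$
on an equal footing with $\sigma$, and the comparison of their Lie derivatives
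before any integrability is assumed. None of the results just mentioned is
used without proof.

Section \ref{sec:def} recalls the two sets of axioms. Section \ref{sec:lin}
contains the linear algebra, and Section \ref{sec:ham} the two Lie
derivatives. The foliation is obtained in Section \ref{sec:fol}. The
equivalence theorem is proved in Section \ref{sec:main}, independently of
Section \ref{sec:fol}.

\vskip.3in
\begin{center}
{\sc Notations}
\end{center}
\vskip.1in

Throughout, $G$ is a Lie group whose Lie algebra $\g$ carries an
$\Ad$-invariant non-degenerate symmetric bilinear form, written as a dot and
used to identify $\g^*$ with $\g$. We do not require $G$ to be compact or
connected, nor the form to be definite. Let $(e_a)$ and $(e^a)$ be dual bases
of $\g$. Indices are raised and lowered with the form, and repeated indices
are summed. The constants $c_{abc}=e_a\cdot[e_b,e_c]$ are totally
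skew-symmetric. With $\theta^L,\theta^R$ the left- and right-invariant
Maurer--Cartan forms, put
$$
\phi=\tfrac1{12}\,c_{abc}\,e^a\wedge e^b\wedge e^c,\qquad
\eta=\tfrac1{12}\,c^{abc}\,\theta^R_a\wedge\theta^R_b\wedge\theta^R_c .
$$

We fix a $G$-manifold $M$ and a smooth map $\Phi:M\to G$ which is equivariant
for the conjugation action. The generating vector fields are
$\xi_M(m)=\frac{d}{dt}\big|_{t=0}\exp(-t\xi).m$, and $\phi_M$ is the trivector
field generated by $\phi$. We abbreviate
$$
v_a=(e_a)_M,\qquad f_a=v_af\quad\text{for } f\in C^\infty(M),
$$
so that $[v_a,v_b]=c_{abc}v^c$. At each point of $M$ there are linear maps
$$
\rho:\g\to TM,\qquad L,R:TM\to\g,\qquad A:\g\to\g,
$$
given by $\rho\xi=\xi_M$, $L=\Phi^*\theta^L$, $R=\Phi^*\theta^R$ and
$A=\Ad_\Phi$. Transposes are denoted by $\top$. The conjugation action is
generated by the vector fields $\xi^L-\xi^R$, and therefore
\begin{equation}\label{eq:basic}
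A^\top=A^{-1},\qquad R=AL,\qquad L\rho=1-A^{-1}.
\end{equation}
The Maurer--Cartan equation gives, for the 1-forms $R_a=e_a\cdot R$ and any
vector field $X$,
\begin{equation}\label{eq:MC}
\dd R_a=\hh\,c_{abc}\,R^b\wedge R^c,\qquad
\iota(X)\Phi^*\eta=\hh\,R_a(X)\,\dd R^a .
\end{equation}

We use the convention $x\wedge y=x\otimes y-y\otimes x$. For 2-tensors,
skew-symmetric or not, $\sharp$ and $\flat$ denote insertion in the
\emph{first} slot: $\sigma^\sharp\alpha=\sigma(\alpha,\cdot)$ and
$\beta^\flat X=\beta(X,\cdot)$. For a bivector field $P$, a function $f$ and a
vector field $v$, one has the standard identities
\begin{equation}\label{eq:Schouten}
\Lie_{P^\sharp\dd f}P=\hh\,\iota(\dd f)[P,P],\qquad
\Lie_{fv}P=f\,\Lie_vP-v\wedge P^\sharp\dd f .
\end{equation}
The second is the Leibniz rule. The first says that
$\hh[P,P](\dd f,\dd h,\dd k)$ is the cyclic sum of $\{f,\{h,k\}\}$, where
$\{f,h\}=P(\dd f,\dd h)$.\footnote{Thus
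$[X\wedge Y,X\wedge Y]=2X\wedge Y\wedge[X,Y]$. This is the Schouten bracket
determined by the rules listed in \cite{AKM}. The unnumbered formula for the
Jacobiator after Definition 2.1 in the arXiv version of that paper shows a
different constant; we follow the definition itself.}

\section{The two notions of group-valued moment map}\label{sec:def}

An ordinary Hamiltonian action may be described by a Poisson structure or by
a symplectic form. In either case there is an integrability condition, a
moment map condition and a notion of non-degeneracy. We list their
group-valued versions in this order.

\begin{definition}[\cite{AKM}]
Let $P$ be an invariant bivector field on $M$. One calls $(M,P,\Phi)$ a
\emph{Hamiltonian quasi-Poisson manifold} if
\begin{enumerate}
\item[(P1)] $[P,P]=\phi_M$,
\item[(P2)] $P^\sharp L^\top=\hh\,\rho\,(1+A)$.
\end{enumerate}
It is \emph{non-degenerate} if, in addition,
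\begin{enumerate}
\item[(P3)] the distribution $\D=\im P^\sharp+\im\rho$ is all of $TM$.
\end{enumerate}
\end{definition}

In \cite{AKM}, condition (P2) is written
$P^\sharp(\dd\Phi^*u)=\hh\Phi^*\big((e_a^L+e_a^R)u\big)\,v^a$ for
$u\in C^\infty(G)$. This is the same condition: if $\dd u=\xi\cdot\theta^L$ at
$\Phi(m)$, its two sides at $m$ are $P^\sharp L^\top\xi$ and
$\hh\rho(\xi+A\xi)$.

\begin{definition}[\cite{AMM}, with the signs of \cite{AKM}]
Let $\om$ be an invariant 2-form on $M$. One calls $(M,\om,\Phi)$ a
\emph{quasi-Hamiltonian $G$-space} if
\begin{enumerate}
\item[(Q1)] $\dd\om=\Phi^*\eta$,
\item[(Q2)] $\om^\flat\rho=\hh(L+R)^\top$, that is,
$\iota(v_a)\om=\hh\Phi^*(\theta^L_a+\theta^R_a)$,
\item[(Q3)] $\ker\om^\flat=\rho\big(\ker(1+A)\big)$ at every point.
\end{enumerate}
\end{definition}

The relation between $P$ and $\om$ in \cite[Theorem 10.3]{AKM} reads
\begin{equation}\label{eq:compat}
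P^\sharp\om^\flat=\Id_{TM}-\tfrac14\,\rho\,(L-R).
\end{equation}

\section{Non-degeneracy and inversion}\label{sec:lin}

A Poisson structure is non-degenerate when it can be inverted. To obtain the
same statement in our setting, we associate to any bivector field $P$ and any
2-form $\om$ the tensors
$$
\sigma=P+\hh\,v^a\otimes v_a,\qquad \beta=\om+\hh\,R^a\otimes R_a .
$$
The added terms are symmetric and $G$-invariant. Since $R^\top R=L^\top L$,
$$
\sigma^\sharp=P^\sharp+\hh\,\rho\rho^\top,\qquad
\beta^\flat=\om^\flat+\hh\,L^\top L .
$$
Conditions (P1) and (Q1) play no part in this section.

\begin{lemma}\label{lem:sigma}
Condition {\rm (P2)} is equivalent to $\sigma^\sharp L^\top=\rho$. If it
holds, then $\D=\im\sigma^\sharp$, so that {\rm (P3)} is equivalent to the
invertibility of $\sigma^\sharp$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $\hh\rho\rho^\top L^\top=\hh\rho(1-A)$, which gives the
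first claim. If $\sigma^\sharp L^\top=\rho$, then $\im\sigma^\sharp$ contains
$\im\rho$. Since $\sigma^\sharp$ and $P^\sharp$ agree modulo $\im\rho$, it
follows that $\im\sigma^\sharp=\im P^\sharp+\im\rho$.
\end{proof}

\begin{lemma}\label{lem:beta}
Condition {\rm (Q2)} is equivalent to $\beta^\flat\rho=L^\top$. If it holds,
then
\begin{equation}\label{eq:R}
\rho^\top\om^\flat=-\hh(L+R),\qquad \rho^\top\beta^\flat=-R,
\end{equation}
and {\rm (Q3)} is equivalent to the invertibility of $\beta^\flat$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $\hh L^\top L\rho=\hh(L-R)^\top$, which gives the first
claim. The first equation in \eqref{eq:R} is the transpose of (Q2), and the
second follows on adding $\hh\rho^\top L^\top L=\hh(L-R)$.

Assume (Q3), and let $\beta^\flat X=0$. Then $RX=0$ by \eqref{eq:R}, hence
$LX=0$ and $\om^\flat X=0$. Thus $X=\rho\xi$ with $A\xi=-\xi$. Now
$0=RX=(A-1)\xi=-2\xi$, and so $X=0$.

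Conversely, assume that $\beta^\flat$ is invertible. Let $\om^\flat X=0$, and
put $\xi=\hh LX$. Then $(1+A)\xi=\hh(L+R)X=0$ by \eqref{eq:R}, and
$\beta^\flat X=L^\top\xi=\beta^\flat\rho\xi$ shows that $X=\rho\xi$. The other
inclusion in (Q3) holds because (Q2) can be written
$\om^\flat\rho=\hh R^\top(1+A)$.
\end{proof}

\begin{proposition}\label{prop:inverse}
If $P$ satisfies {\rm (P2)} and $\om$ satisfies {\rm (Q2)}, then Equation
\eqref{eq:compat} is equivalent to
\begin{equation}\label{eq:inverse}
\sigma^\sharp\beta^\flat=\Id_{TM}.
\end{equation}
This relation is a bijection between the invariant bivector fields satisfying
{\rm (P2), (P3)} and the invariant 2-forms satisfying {\rm (Q2), (Q3)}.
\end{proposition}

\begin{proof}
Using $\sigma^\sharp L^\top=\rho$ and \eqref{eq:R}, we find
$$
\sigma^\sharp\beta^\flat
=P^\sharp\om^\flat+\hh\,\rho\rho^\top\om^\flat+\hh\,\rho L
=P^\sharp\om^\flat+\tfrac14\,\rho\,(L-R),
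$$
which proves the first assertion.

Let $P$ satisfy (P2) and (P3). By Lemma \ref{lem:sigma}, $S=\sigma^\sharp$ has
an inverse $B$, and $B\rho=L^\top$. Hence
$$
B+B^\top=B(S^\top+S)B^\top=B\rho\rho^\top B^\top=L^\top L .
$$
Thus $B-\hh L^\top L$ is skew-symmetric, that is, $B=\beta^\flat$ for a unique
2-form $\om$. By Lemma \ref{lem:beta}, this form satisfies (Q2) and (Q3).

Conversely, let $\om$ satisfy (Q2) and (Q3). By Lemma \ref{lem:beta},
$B=\beta^\flat$ has an inverse $S$, and $SL^\top=\rho$. Hence
$$
S+S^\top=S(B^\top+B)S^\top=SL^\top LS^\top=\rho\rho^\top .
$$
Thus $S=\sigma^\sharp$ for a unique bivector field $P$, which satisfies (P2)
and (P3) by Lemma \ref{lem:sigma}. Both constructions preserve smoothness and
invariance.
\end{proof}

\section{Hamiltonian vector fields}\label{sec:ham}

When $G$ is trivial, the Lie derivatives of $P$ and $\om$ along the
Hamiltonian vector field $X$ of a function $f$ are $\hh\iota(\dd f)[P,P]$ and
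$\iota(X)\dd\om$. We now derive the corresponding formulas for $\sigma$ and
$\beta$. The \emph{Hamiltonian vector field} of $f$ is taken to be
$$
X_f=\sigma^\sharp\dd f=P^\sharp\dd f+\hh f_a\,v^a .
$$

\begin{lemma}\label{lem:Lsigma}
For any invariant bivector field $P$ and any function $f$,
$$
\Lie_{X_f}\sigma=\hh\,\iota(\dd f)\big([P,P]-\phi_M\big)-v^a\otimes X_{f_a}.
$$
\end{lemma}

\begin{proof}
Since $\Lie_{v^a}P=0$, the identities \eqref{eq:Schouten} give
\begin{align*}
\Lie_{X_f}P
&=\hh\,\iota(\dd f)[P,P]-\hh\,v^a\wedge P^\sharp\dd f_a\\
&=\hh\,\iota(\dd f)[P,P]-\hh\,v^a\wedge X_{f_a}
  +\tfrac14\,(v_bv_af)\,v^a\wedge v^b .
\end{align*}
By skew-symmetry in $a,b$, the last term equals
$$
-\tfrac18\,([v_a,v_b]f)\,v^a\wedge v^b
=-\tfrac18\,c_{abc}\,f^c\,v^a\wedge v^b=-\hh\,\iota(\dd f)\phi_M .
$$
Since $\sigma$ is invariant, $[v_a,X_f]=X_{f_a}$, and therefore
$$
\Lie_{X_f}\big(\hh\,v^a\otimes v_a\big)
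=-\hh\big(v^a\otimes X_{f_a}+X_{f_a}\otimes v^a\big).
$$
The Lemma follows by adding the two Lie derivatives.
\end{proof}

\begin{lemma}\label{lem:Lbeta}
Let $\om$ be a 2-form satisfying {\rm (Q2)}, and let $X$ be a vector field
with $\beta^\flat X=\dd f$. Then $R_a(X)=-f_a$, and
$$
\Lie_X\beta=\iota(X)\big(\dd\om-\Phi^*\eta\big)-R^a\otimes\dd f_a .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:R}, $RX=-\rho^\top\dd f$, which is the first claim. It follows
that $\iota(X)\om=\dd f+\hh f_aR^a$, and Cartan's formula gives
$$
\Lie_X\om=\iota(X)\dd\om-\hh\,R^a\wedge\dd f_a+\hh f_a\,\dd R^a .
$$
By \eqref{eq:MC}, the last term equals $-\iota(X)\Phi^*\eta$. Again by
\eqref{eq:MC}, we have $\Lie_XR_a=-\dd f_a-c_{abc}f^bR^c$. Since $c_{abc}$ is
skew-symmetric in $a,c$, the second summand does not contribute to the Lie
derivative of $R^a\otimes R_a$, and therefore
$$
\Lie_X\big(\hh\,R^a\otimes R_a\big)
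=-\hh\big(R^a\otimes\dd f_a+\dd f_a\otimes R^a\big).
$$
The Lemma follows by adding the two Lie derivatives.
\end{proof}

\section{The foliation by non-degenerate leaves}\label{sec:fol}

The symplectic leaves of a Poisson manifold exist because the Hamiltonian
vector fields are in involution. The general fact behind this is the singular
Frobenius theorem \cite{He,St}. Let a $C^\infty(M)$-module of vector fields be
locally finitely generated and closed under brackets. Then the orbits of its
flows are weakly embedded submanifolds, and they are the maximal connected
integral manifolds of the distribution that it spans.

\begin{theorem}[{\cite[Theorem 9.2]{AKM}}]
For any Hamiltonian quasi-Poisson manifold $(M,P,\Phi)$, the distribution $\D$
is integrable. Every leaf $N$ is stable under the identity component $G_0$ of
$G$, and $P$ and $\Phi$ restrict to a non-degenerate Hamiltonian quasi-Poisson
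structure on the $G_0$-manifold $N$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sigma}, $\D$ is spanned by the module
$\sigma^\sharp(\Omega^1(M))$, which is locally generated by the Hamiltonian
vector fields of the coordinate functions. This module is closed under
brackets, because Lemma \ref{lem:Lsigma} and (P1) give
$$
[X_f,X_h]=\sigma^\sharp\dd(X_fh)+(\Lie_{X_f}\sigma)^\sharp\dd h
=\sigma^\sharp\big(\dd(X_fh)-h^a\,\dd f_a\big).
$$
Hence $\D$ is integrable. The module contains the vector fields
$\xi_M=\sigma^\sharp L^\top\xi$, so $G_0$ acts on each leaf $N$. Along $N$ we
have $\im P^\sharp\subset TN$, and by skew-symmetry $P$ is tangent to $N$.
Conditions (P1) and (P2) therefore restrict to $N$, and (P3) holds there
because $TN=\D|_N$.
\end{proof}

If $G$ is not connected, its other components may permute the leaves, as one
sees from a finite group acting on itself by conjugation.

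\section{The equivalence theorem}\label{sec:main}

We can now carry out the classical argument described in the Introduction.

\begin{theorem}[{\cite[Theorem 10.3]{AKM}}]
If $(M,P,\Phi)$ is a non-degenerate Hamiltonian quasi-Poisson manifold, there
is exactly one 2-form $\om$ which satisfies \eqref{eq:compat} and makes
$(M,\om,\Phi)$ a quasi-Hamiltonian $G$-space. If $(M,\om,\Phi)$ is a
quasi-Hamiltonian $G$-space, there is exactly one bivector field $P$ which
satisfies \eqref{eq:compat} and makes $(M,P,\Phi)$ a non-degenerate
Hamiltonian quasi-Poisson manifold. In both cases,
$$
\om^\flat+\hh\,L^\top L=\big(P^\sharp+\hh\,\rho\rho^\top\big)^{-1}.
$$
\end{theorem}

\begin{proof}
Let $P$ and $\om$ correspond to each other under the bijection of Proposition
\ref{prop:inverse}. It only remains to show that (P1) is equivalent to (Q1).
Put
$$
J=\hh\big([P,P]-\phi_M\big),\qquad H=\dd\om-\Phi^*\eta .
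$$
For any functions $f$ and $h$ we have $\beta^\flat X_f=\dd f$ and
$\beta^\flat X_h=\dd h$. In particular, $R^a(X_h)=-h^a$ by Lemma
\ref{lem:Lbeta}. Take the Lie derivative of \eqref{eq:inverse} along $X_f$,
and evaluate the result on $X_h$. By Lemmas \ref{lem:Lsigma} and
\ref{lem:Lbeta},
\begin{align*}
0&=(\Lie_{X_f}\sigma)^\sharp\,\dd h
   +\sigma^\sharp(\Lie_{X_f}\beta)^\flat X_h\\
 &=J(\dd f,\dd h,\cdot)-h^aX_{f_a}
   +\sigma^\sharp\big(H(X_f,X_h,\cdot)+h^a\,\dd f_a\big).
\end{align*}
Since $\sigma^\sharp\dd f_a=X_{f_a}$, the terms containing $h^a$ cancel, and
we are left with
$$
J(\dd f,\dd h,\cdot)
=-\sigma^\sharp\big(H(\sigma^\sharp\dd f,\sigma^\sharp\dd h,\cdot)\big).
$$
The map $\sigma^\sharp$ is invertible, and $\dd f,\dd h$ take arbitrary values
at any given point. Hence $J=0$ if and only if $H=0$.
\end{proof}

\begin{example}
Let $M$ be a conjugacy class in $G$, with $\Phi$ the inclusion and with the
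quasi-Hamiltonian structure of \cite{AMM}. The equation
$\beta^\flat\rho=L^\top$ determines $\beta$, and hence its skew-symmetric
part:
$$
\beta(\xi_M,\zeta_M)=\xi\cdot(1-A^{-1})\zeta,\qquad
\om(\xi_M,\zeta_M)=\hh\,\xi\cdot(A-A^{-1})\zeta .
$$
For the class of traceless matrices in $\mathrm{SU}(2)$ we have $A=A^{-1}$.
Then $\beta$ and its inverse $\sigma$ are symmetric, so that both $\om$ and
$P$ vanish identically. In this case, Equation \eqref{eq:inverse} relates a
round metric on the 2-sphere to its dual metric.
\end{example}

\end{document}
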